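\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Pmatrix}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\tr}{^\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]

\title{Passive No-Regret Dynamics Can Stabilize a Nash Equilibrium --- Exactly When There Is a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Higher-order uncoupled dynamics can stabilize any regular completely mixed Nash equilibrium (NE), but the dynamics that do so may be unreasonable as learning rules. We determine which equilibria can be stabilized by two reasonable classes. The first consists of ``passive'' dynamics, which satisfy a regret bound of the kind enjoyed by exponential weights. The second is internally stable higher-order gradient play. Let $\M$ be the payoff Jacobian at a regular NE of a finite game. Suppose that small gains can be joined to large gains by a path of block diagonal matrices $G$ with $G+G\tr\succ0$ and $\det(I-G\M)\ne0$. We show that the NE is then locally exponentially stable under payoff-based dynamics whose regret never exceeds the logarithm of the number of actions. If there is no such path, the NE is linearly unstable under all smooth passive dynamics of any finite order. Dropping the positivity of $G$ gives the exact criterion for internally stable gradient play. There are three consequences. In two-player games, passive dynamics can stabilize exactly the regular equilibria of index $+1$. In almost every polymatrix game with a unique and completely mixed NE, both classes can stabilize it. Finally, there is an open set of five-player games whose unique NE is unstable under both classes, even if the dynamics are designed for the game. This answers a question of Toonsi and Shamma.
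\end{abstract}

\section{Introduction}

A basic question about learning in games is which equilibria can be sustained by players who follow reasonable adaptive rules. For mixed-strategy Nash equilibria (NE), the classical answers are negative. Uncoupled dynamics whose state is the strategy profile cannot stabilize the NE of all games near Jordan's anti-coordination game \cite{HM03,Jordan93}. Under follow-the-regularized-leader, the standard family of no-regret dynamics, only strict NE can be asymptotically stable \cite{VG20}.

Auxiliary states change the picture. Reference \cite{SA05} uses them to stabilize Jordan's game. Toonsi and Shamma show that \emph{every} regular completely mixed NE is stable under some higher-order uncoupled dynamics, first for polymatrix games \cite{TS23} and then for finite games \cite{TS25}. They also show that this can come at a price. In a $2\times2$ coordination game, the stabilizing dynamics must be internally unstable, and may then fail to learn a best response to a constant payoff. Reference \cite{TS23} asks whether this can happen in a game whose NE is unique, and proposes no regret and passivity as further tests of natural behavior. Reference \cite{TS25} poses the general problem of which NE natural dynamics can learn.

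The available answers are partial. Reference \cite{TS25} decides whether internal stability is possible for some special classes of games. References \cite{CP21,APS25} link passivity to finite regret, and \cite{AGS26a} shows that strictly passive payoff filters stabilize interior equilibria of contractive games. Reference \cite{AGS26b} shows that replicator dynamics with one common stable scalar filter are unstable when the replicator Jacobian has a positive real eigenvalue. In control theory, stabilization by a stable controller is characterized by parity interlacing \cite{YBL74}. The decentralized version of this condition is necessary, and is sufficient under a connectivity hypothesis on the plant \cite{UOO95}, but it does not address passivity. In game theory, index $+1$ is necessary for stability under a broad class of fixed order dynamics \cite{DR03}. Following a proposal of Hofbauer \cite{Hof00}, reference \cite{Du26} proves a converse for fixed order adjustment dynamics in generic two-player games.

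This paper gives necessary and sufficient conditions for both passivity and internal stability. The idea is as follows. A learner reacts weakly to fast changes in payoffs and strongly to slow ones. As the time scale varies, the players' gains therefore trace a path from zero to infinity. If the path meets a certain determinantal hypersurface, the NE is unstable. We show that this is the only obstruction: any path that avoids the hypersurface can be turned into a stabilizing learning rule.

First, we prove the resulting dichotomy for passive dynamics (Theorem~\ref{thm:main}). It covers every regular NE of every finite game. When a suitable path exists, the NE is stabilized by a payoff-based modification of replicator dynamics that keeps their regret bound. Otherwise, it is unstable under all smooth passive dynamics, even if the players know the game and observe one another. A parallel theorem settles strong stabilization for the higher-order gradient play of \cite{TS23} (Theorem~\ref{thm:strong}).

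Next, we find the path in two large classes of games. With two players, it exists exactly when the index is $+1$ (Theorem~\ref{thm:two}). Hence in a generic bimatrix game, one pair of constant-regret learners can stabilize more than half of the equilibria at once. With any number of players, the path exists in almost every polymatrix game whose NE is unique and completely mixed (Theorem~\ref{thm:poly}).

Finally, we construct an open set of games with a unique NE and no path (Theorem~\ref{thm:no}). In the non-convergence results of \cite{TS23,TS25}, the game that defeats the dynamics depends on the dynamics. Here the game is fixed first and, unlike in \cite{HM03}, the order of the dynamics is unrestricted.

Section 2 sets up games, dynamics, and regret. Section 3 defines gain paths and relates them to linear systems. Sections 4 and 5 treat passive and internally stable dynamics. Section 6 proves the impossibility result. Section 7 gives examples, and Section 8 concludes.

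\section{Learning Dynamics and Regret}

\subsection{Finite Games and Regular Equilibria}

Player $i\in\{1,\dots,n\}$ has $k_i$ actions and a mixed strategy $x_i$ in the simplex $\Delta(k_i)$. Its utility is $u_i(x)=x_i\tr P_i(x_{-i})$, where $P_i(x_{-i})\in\R^{k_i}$ lists the expected payoffs of its actions. The game is \emph{polymatrix} if $P_i(x_{-i})=\sum_{j\ne i}M_{ij}x_j$. Norms are Euclidean or spectral, and a matrix is \emph{stable} if all its eigenvalues have negative real parts.

Fix a NE $x^*$, and let $d_i+1$ be the size of the support of $x_i^*$. Let the columns of $N_i\in\R^{k_i\times d_i}$ be an orthonormal basis of the vectors that sum to zero and vanish off this support. Put $\N=\diag(N_1,\dots,N_n)$ and $d=\sum_i d_i$. Define $\M_i\in\R^{d_i\times d}$ by
\[
N_i\tr P_i\big((x^*+\N w)_{-i}\big)=\M_i w+O(\norm{w}^2),
\]
and let $\M\in\R^{d\times d}$ have block rows $\M_i$. Its diagonal blocks $\M_{ii}$ are zero.

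The NE is \emph{regular} if every unused action is strictly inferior and $\M$ is non-singular. Its \emph{index} is $\sgn\det(-\M)$, taken to be $+1$ when $d=0$. In almost every game, all equilibria are regular, and their indices then sum to $+1$ \cite{Har73,Rit94}.

\subsection{Higher-Order Learning}

Learning dynamics for player $i$ are a system
\begin{equation}\label{eq:general}
\dot z_i=f_i(z_i,x_{-i}),\qquad x_i=h_i(z_i)\in\Delta(k_i).
\end{equation}
The state ranges over a forward invariant subset of a finite-dimensional affine space. The maps $f_i$ and $h_i$ are $C^1$ on a neighborhood of the points under consideration. The dynamics are \emph{payoff-based} if they have the form $\dot z_i=f_i(z_i,p_i)$ for an external payoff stream $p_i$, which in a game equals $P_i(x_{-i})$. Payoff-based dynamics are uncoupled. All of our constructions are payoff-based, while our negative results allow the general form \eqref{eq:general}.

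A \emph{rest state} of player $i$ is a state that is stationary under some constant input. A \emph{rest point over $x^*$} is a joint state $z^*$ with $h_i(z_i^*)=x_i^*$ and $f_i(z_i^*,x_{-i}^*)=0$ for all $i$. The dynamics \emph{stabilize} $x^*$ if the closed-loop Jacobian is stable at some rest point over $x^*$. This gives local exponential convergence. We say that $x^*$ is \emph{linearly unstable} if, at every rest point over $x^*$, the Jacobian has an eigenvalue with positive real part.

\subsection{Passive Dynamics}

The regret of player $i$ against $\bar x\in\Delta(k_i)$ is
\[
\mathrm{Reg}_T(\bar x)=\int_0^T\big(\bar x-x_i(t)\big)\tr p_i(t)\,dt .
\]

\begin{Definition}\label{def:passive}
Learning dynamics are \emph{passive} if, for every rest state $z_i^\circ$ with strategy $x_i^\circ$, there is a $c>0$ such that solutions starting at $z_i^\circ$ satisfy
\begin{equation}\label{eq:passive}
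\mathrm{Reg}_T(\bar x)\le c\norm{\bar x-x_i^\circ}^2
\end{equation}
for all continuous inputs, all $T\ge0$, and all $\bar x$ supported within the support of $x_i^\circ$.
\end{Definition}

This is the form of the usual regret bound for continuous-time regularized learning, in which the right-hand side is a Bregman divergence \cite{KM17,CP21}. For $\bar x=x_i^\circ$ it is the classical passivity inequality, and it says that learning never does worse than standing still. We use \eqref{eq:passive}, and not a bare $o(T)$ bound, because our question is local. An $o(T)$ bound can be attached to any rule by switching to exponential weights once a regret budget is spent, and the switch need never occur near an equilibrium.

\subsection{Replicator Dynamics with a Passive Filter}

Our positive results use one family of dynamics. We drop the player index. Let $\Sigma(q)=\diag(q)-qq\tr$. The state is $(q,\xi)\in\Delta(k)\times\R^\ell$, and
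\begin{equation}\label{eq:rule}
\begin{aligned}
\dot q&=\Sigma(q)p,\\
\dot\xi&=A\xi+\rho\,B\,\Sigma(q)p,\\
x&=q+\rho\,\Sigma(q)C\xi,\qquad\qquad \rho=\frac1{1+\norm{C\xi}^2}.
\end{aligned}
\end{equation}
We require that $A$ be stable and that, for some $Q\succ0$,
\begin{equation}\label{eq:kyp}
A\tr Q+QA\preceq0,\qquad QB=C\tr .
\end{equation}
Thus $q$ follows replicator dynamics (continuous-time exponential weights), and the strategy played is $q$ plus a transient correction.

\begin{Proposition}\label{prop:regret}
Under \eqref{eq:rule}--\eqref{eq:kyp}, $x(t)\in\Delta(k)$, and for every continuous payoff stream
\[
\mathrm{Reg}_T(\bar x)\le \mathrm{KL}\big(\bar x\,\Vert\,q(0)\big)+\tfrac12\xi(0)\tr Q\xi(0).
\]
In particular, the dynamics are passive. Starting from uniform $q$ and $\xi=0$, the regret is at most $\log k$ at all times.
\end{Proposition}

\begin{proof}
With $y=C\xi$, we have $x_\kappa=q_\kappa\big(1+\rho(y_\kappa-q\tr y)\big)$. These numbers sum to one. They are non-negative because $\rho|y_\kappa-q\tr y|\le\sqrt2\rho\norm{y}<1$. Let $V=\mathrm{KL}(\bar x\Vert q)+\frac12\xi\tr Q\xi$, which we may assume to be finite initially. By \eqref{eq:kyp},
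\[
\dot V\le(q-\bar x)\tr p+\rho\,\xi\tr C\tr\Sigma(q)p=(x-\bar x)\tr p .
\]
Integrating and using $V\ge0$ gives the bound. At a rest state, $\Sigma(q)p=0$, so $\xi=0$ and $x=q$. Then \eqref{eq:passive} follows from $\mathrm{KL}(\bar x\Vert q)\le\sum_{\kappa:q_\kappa>0}(\bar x_\kappa-q_\kappa)^2/q_\kappa$.
\end{proof}

The proof also shows that $x_\kappa\le2q_\kappa$. Hence any action that replicator dynamics eliminate on a given payoff stream is also eliminated by \eqref{eq:rule}.

\section{Gain Paths}

\subsection{Definition and Relation to the Index}

Fix a regular NE. A \emph{gain} is a real block diagonal matrix $G=\diag(G_1,\dots,G_n)$ with $G_i\in\R^{d_i\times d_i}$. Let $\G$ be the space of gains, and let
\[
\G_+=\{G\in\G : G+G\tr\succ0\}.
\]
This cone is open, convex, and closed under inversion. Its elements have positive determinant but need not be symmetric. Call a real or complex matrix $G$ \emph{critical} if
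\[
\det(I-G\M)=0 .
\]
A gain $G\in\G_+$ is \emph{low} if $\norm{G}\norm{\M}<1$ and \emph{high} if $\norm{G^{-1}}\norm{\M^{-1}}<1$. Neither kind is critical. The low gains form a convex set, and so do the inverses of the high gains. Hence the choice of endpoints below does not matter.

\begin{Definition}
A \emph{gain path} is a continuous path of non-critical gains from a low gain to a high gain. It is \emph{positive} if it lies in $\G_+$. By convention, a positive gain path exists when $d=0$.
\end{Definition}

Existence of a gain path asks whether two points lie in one component of a semialgebraic set, so it is decidable \cite{BPR06}.

\begin{Proposition}\label{prop:index}
Along a gain path, $\det(I-G\M)>0$. If a gain path exists, the index is $+1$.
\end{Proposition}

\begin{proof}
The determinant is positive at low gains and never vanishes on the path. At a high gain, it equals $\det G\,\det(I-G^{-1}\M^{-1})\det(-\M)$, and the first two factors are positive.
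\end{proof}

\subsection{From Dynamics to Paths}\label{sec:linear}

Let $z^*$ be a rest point over $x^*$. Start player $i$ at $z_i^*$ and apply the input $(x^*+\epsilon\N v(t))_{-i}$, where $v:[0,T]\to\R^d$ is continuous. This input is feasible for small $\epsilon$ of either sign. The derivative of the response at $\epsilon=0$ is given by the linearization $(A_i,B_i,C_i)$ of \eqref{eq:general}, with input $v$ and zero initial state. Since $x_i(t)$ stays in the simplex for both signs of $\epsilon$, its derivative lies in the range of $N_i$. Thus, uniformly on $[0,T]$,
\begin{equation}\label{eq:response}
x_i(t)=x_i^*+\epsilon N_iy_i(t)+o(\epsilon),
\end{equation}
where $y_i$ is the response to $v$ of $\Phi_i(s)=N_i\tr C_i(sI-A_i)^{-1}B_i$.

\begin{Lemma}\label{lem:necessary}
Suppose that $\Phi_i(s)=G_i(s)\M_i$ for all $i$, where $G(s)=\diag(G_i(s))$ is real rational and strictly proper, has no poles in $(0,\infty)$, and is a high gain for all small real $s>0$. If the closed-loop Jacobian at $z^*$ has no positive real eigenvalue, then a gain path exists. It can be taken positive if $G(s)\in\G_+$ for all $s>0$.
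\end{Lemma}

\begin{proof}
Let $R_i$ be the reachable subspace of $(A_i,B_i)$. By \eqref{eq:response}, $C_iR_i$ lies in the range of $N_i$. Hence $R=R_1\times\dots\times R_n$ is invariant under the closed-loop Jacobian. The characteristic polynomial of the restriction to $R$ is
\[
\det\big(I-G(s)\M\big)\prod_i\det\big(sI-A_i|_{R_i}\big).
\]
So $G(s)$ is non-critical for every $s>0$. It is high for small $s$ and tends to zero as $s\to\infty$. Once $\norm{G(s)}\norm{\M}<1$, a straight segment joins it to a low gain without meeting a critical one. If $G(s)\in\G_+$, it is then already low.
\end{proof}

When the path does not exist, the proof gives an unstable eigenvector in $R$, which is tangent to a curve of feasible states. The instability is therefore present even if $z^*$ lies on the boundary of the state space.

\subsection{From Paths to Filters}

The next lemma is the converse. It writes a path into the frequency response of a filter, using one short step per octave. Separation of time scales has been used before to stabilize learning, with different players running at different speeds \cite{LC03}. Here every player uses all of the time scales. Positive real matrices are reviewed in Appendix~\ref{app:pr}.

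\begin{Lemma}\label{lem:filter}
Let $D\in\G_+$, and suppose that a gain path exists. Then there is a block diagonal, real rational, stable, strictly proper $H(s)$ such that
\begin{equation}\label{eq:nozero}
\det\big(sI-(D+sH(s))\M\big)\ne0\quad\text{whenever }\re s\ge0 .
\end{equation}
If the path is positive, $H$ can be taken positive real.
\end{Lemma}

\begin{proof}
Extend the path so that it runs from $\alpha I$ to $\lambda D$, where $0<\alpha\norm{\M}\le\frac12$ and $\lambda\ge2\norm{D^{-1}}\norm{\M^{-1}}$. Let $\mathcal C$ be the union of the path with the two sets of complex matrices
\[
\{\zeta I:|\zeta|\le\alpha\}\qquad\text{and}\qquad\{\zeta D:|\zeta|\ge\lambda\}.
\]
On $\mathcal C$, the inverse $(I-G\M)^{-1}$ exists and is bounded. This follows from compactness on the path and from a Neumann series on the other two sets. Choose $\delta\in(0,\alpha]$ such that every complex matrix within distance $\delta$ of $\mathcal C$ is non-critical. If the path is positive, also require $\frac12(G+G\tr)\succeq\delta I$ along it.

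Pick points $\Gamma_0=\alpha I,\Gamma_1,\dots,\Gamma_L=\lambda D$ on the path with $\norm{\Gamma_j-\Gamma_{j-1}}\le\delta/12$. Let $\tau=4\alpha/\delta$ and $\tau_j=2^j\tau$, and define
\begin{equation}\label{eq:H0}
H_0(s)=\frac{\alpha I}{1+s}+\sum_{j=1}^L\frac{\Gamma_j-\Gamma_{j-1}}{(1+\tau_js)^2}.
\end{equation}
Assume throughout that $\re s\ge0$. For $\re z\ge0$, we have $|1-(1+z)^{-2}|\le2|z|$ and $|1+z|^{-2}\le|z|^{-2}$.

\emph{Low frequencies: $|s|\le1/\tau$.} Let $m$ be the number of $j\in\{1,\dots,L\}$ with $\tau_j|s|\le1$. Since $\Gamma_m=\alpha I+\sum_{j\le m}(\Gamma_j-\Gamma_{j-1})$,
\begin{align}
\norm{H_0(s)-\Gamma_m}&\le\alpha|s|+\frac\delta{12}\Big(\sum_{j\le m}2\tau_j|s|+\sum_{j>m}\frac1{\tau_j^2|s|^2}\Big)\notag\\
&\le\frac\delta4+\frac\delta{12}\Big(4+\frac43\Big)\le\frac{3\delta}4.\label{eq:low}
\end{align}
For a positive path, the Hermitian part of $H_0(s)$ is therefore positive definite.

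\emph{High frequencies: $|s|\ge1/\tau$.} The sum in \eqref{eq:H0} has norm at most $\delta/(36\tau^2|s|^2)$, and the first term lies in $\mathcal C$. So $H_0(s)$ is again within $3\delta/4$ of $\mathcal C$. Its Hermitian part is again positive definite, since $|1+s|\le2\tau|s|$ gives
\[
\re\frac\alpha{1+s}\ge\frac\alpha{|1+s|^2}\ge\frac{\delta}{4\tau^2|s|^2}.
\]

\emph{The integrator.} Let $\eta=\delta/(4\tau_L\norm D)$, and consider $\eta D/s+H_0(s)$ for $s\ne0$. If $|s|>1/\tau_L$, the first term has norm at most $\delta/4$, so the sum is within $\delta$ of $\mathcal C$. If $|s|\le1/\tau_L$, then $m=L$ in \eqref{eq:low}. The sum is then within $\delta$ of $(\lambda+\eta/s)D$, which lies in $\mathcal C$ because $\re(\eta/s)\ge0$. In both cases the sum is non-critical.

Now set $H(s)=H_0(\eta s)$. Then $D/s+H(s)$ is non-critical for $s\neq 0$, which is \eqref{eq:nozero} for such $s$. At $s=0$, the determinant in \eqref{eq:nozero} is $\det(-D\M)\ne0$. For a positive path, $H_0$ is positive real, and hence so is $H$.
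\end{proof}

\section{Passive Dynamics that Lead to NE}

\subsection{Characterization}

\begin{Theorem}\label{thm:main}
Let $x^*$ be a regular NE of a finite game.
\begin{itemize}
\item[A.] If a positive gain path exists, then $x^*$ is stabilized by payoff-based dynamics of the form \eqref{eq:rule}--\eqref{eq:kyp}. The same dynamics stabilize the nearby NE of every sufficiently close game.
\item[B.] If no positive gain path exists, then $x^*$ is linearly unstable whenever all players use passive dynamics of the form \eqref{eq:general}.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of A]
Let $D_i=N_i\tr\Sigma(x_i^*)N_i\succ0$, so that $\Sigma(x_i^*)=N_iD_iN_i\tr$. Apply Lemma~\ref{lem:filter} with $D=\diag(D_i)$. Let $(A_i,\hat B_i,\hat C_i)$ be a minimal realization of the block $H_i$. Then $A_i$ is stable, and \eqref{eq:kyp} holds for this realization by the positive real lemma. Player $i$ uses \eqref{eq:rule} with
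\[
A=A_i,\qquad B=\hat B_iD_i^{-1}N_i\tr,\qquad C=N_iD_i^{-1}\hat C_i ,
\]
which satisfy \eqref{eq:kyp} with the same $Q$. Players with $d_i=0$ use no filter.

Linearize at $(q,\xi)=(x^*,0)$, and let $p_i^*=P_i(x_{-i}^*)$. For an unused action $\kappa$, the linearized equation is
\[
\dot q_{i\kappa}=\big(p^*_{i\kappa}-(x_i^*)\tr p_i^*\big)q_{i\kappa}.
\]
It is autonomous and stable. It therefore remains to consider the invariant subspace on which $q_i=x_i^*+N_i\hat w_i$ for all $i$. There $\Sigma(q_i)p_i^*=0$, and to first order $x_i=x_i^*+N_iw_i$, where
\[
\dot{\hat w}_i=D_i\M_iw,\qquad\dot\xi_i=A_i\xi_i+\hat B_i\M_iw,\qquad w_i=\hat w_i+\hat C_i\xi_i .
\]
The characteristic polynomial of this system is
\[
\det\big(sI-(D+sH(s))\M\big)\prod_i\det(sI-A_i),
\]
which has no root with $\re s\ge0$ by \eqref{eq:nozero}.

By regularity, a nearby game has a NE $\tilde x$ near $x^*$. Then $(\tilde x,0)$ is a rest point, and its Jacobian is stable by continuity.
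\end{proof}

\begin{proof}[Proof of B]
Fix a rest point over $x^*$ and a player with $d_i\ge1$. In the experiment of Section~\ref{sec:linear}, apply \eqref{eq:passive} with $\bar x=x_i^*+\epsilon N_i\bar w$. This $\bar x$ is a best response to $p_i^*$. Hence, by \eqref{eq:response},
\[
(\bar x-x_i)\tr p_i\ge(\bar x-x_i)\tr(p_i-p_i^*)=\epsilon^2(\bar w-y_i)\tr\M_iv+o(\epsilon^2).
\]
Letting $\epsilon\to0$ gives $\int_0^T(\bar w-y_i)\tr\M_iv\,dt\le c\norm{\bar w}^2$. Optimizing over $\bar w$,
\begin{equation}\label{eq:linpassive}
\int_0^Ty_i\tr\M_iv\,dt\ \ge\ \frac1{4c}\Big\Vert\int_0^T\M_iv\,dt\Big\Vert^2 .
\end{equation}

Suppose that $\M_iv^0\equiv0$, and let $y_i^0$ be the response to $v^0$. Applying \eqref{eq:linpassive} to $v+\theta v^0$ for all $\theta\in\R$ shows that $\int_0^T(y_i^0)\tr\M_iv\,dt=0$ for every $v$. Since $\M_i$ has full row rank, $y_i^0=0$. Therefore $\Phi_i(s)=G_i(s)\M_i$ for a strictly proper $G_i$.

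The input $r=\M_iv$ of $G_i$ is an arbitrary continuous function. The right-hand side of \eqref{eq:linpassive} equals $\frac1{2c}\int_0^T(\int_0^tr)\tr r(t)\,dt$. So \eqref{eq:linpassive} is the passivity inequality for $G_i(s)-I/(2cs)$, and this matrix is positive real. In particular, $G_i$ has no poles in $(0,\infty)$, and
\begin{equation}\label{eq:coercive}
\tfrac12\big(G_i(s)+G_i(s)\tr\big)\succeq\frac{I}{2cs},\qquad\norm{G_i(s)^{-1}}\le2cs\qquad(s>0).
\end{equation}
Thus $G(s)\in\G_+$ for all $s>0$, and $G(s)$ is high for small $s$. Since there is no positive gain path, Lemma~\ref{lem:necessary} gives a positive real eigenvalue.
\end{proof}

\subsection{Two-Player Games}

\begin{Theorem}\label{thm:two}
A regular NE of a two-player game has a positive gain path, and hence can be stabilized by passive dynamics, if and only if its index is $+1$.

If all equilibria of the game are regular, then one pair of passive payoff-based dynamics stabilizes every NE of index $+1$ and leaves every other NE linearly unstable. These dynamics satisfy the regret bound of Proposition~\ref{prop:regret}.
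\end{Theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:index}. For sufficiency, let $d>0$, $X=\M_{12}$, and $Y=\M_{21}$. Since $\M$ is non-singular, $X$ and $Y$ are square and invertible. The index is the sign of $\det(-XY)$, so $-X^{-\mathrm T}Y$ has positive determinant. Write its polar decomposition as $OS$, with $O$ a rotation and $S\succ0$.

The rotation $O$ is a direct sum of an identity and planar rotations through angles in $[-\pi,\pi]$. Dividing the angles by three gives a rotation $U$ with $U^3=O$ and $U+U\tr\succeq I$. Set
\[
G_1=U\tr,\qquad G_2=X^{-1}U\tr X^{-\mathrm T}.
\]
Then $G\in\G_+$ and $G_1XG_2Y=-US$. For every $t>0$,
\[
\det(I-tG\M)=\det(I+t^2US)=\det(S^{-1}+t^2U)\det S>0,
\]
because $S^{-1}+t^2U$ has a positive definite symmetric part. So the ray $tG$ contains a positive gain path.

Now suppose that all equilibria are regular, so that there are finitely many. Two distinct equilibria differ in both players' strategies, since otherwise the segment between them would consist of equilibria. Give player $i$ one filter from Theorem~\ref{thm:main}A for each NE $x^{(j)}$ of index $+1$, and add the resulting corrections to $q_i$. Multiply the factor $\rho$ of the $j$th filter by a smooth cutoff $\chi_j(q_i)\in[0,1]$ that equals one near $x_i^{(j)}$. Choose the cutoffs to have disjoint supports.

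At most one correction is non-zero at any time, and the proof of Proposition~\ref{prop:regret} applies with the storage terms $\frac12\xi\tr Q\xi$ summed. Near $x^{(j)}$, the other filters are disconnected and decay. So $x^{(j)}$ is stabilized. The remaining equilibria are covered by Theorem~\ref{thm:main}B.
\end{proof}

\subsection{Polymatrix Games with a Unique NE}

With more players, index $+1$ is not sufficient, as Section~\ref{sec:no} will show. In a polymatrix game, however, the Jacobian at a completely mixed NE describes incentives on the whole strategy space. Generically, an obstruction to gain paths then forces the existence of a second equilibrium.

\begin{Theorem}\label{thm:poly}
Fix $n\ge 2$ and $k_1,\dots,k_n\ge2$. For Lebesgue almost every polymatrix game, if the game has a unique NE and this NE is completely mixed, then it is regular and has a positive gain path.
\end{Theorem}

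\noindent The proof is a degree argument on logit equilibria and is given in Appendix~\ref{app:poly}.

\section{An Exact Criterion for Strong Stabilization}

Higher-order gradient play \cite{TS23} is the payoff-based system
\begin{equation}\label{eq:hogp}
\dot x_i=-x_i+\Pi_\Delta\big[x_i+p_i+\bar N_i\phi_i\big],\qquad \dot v_i=\bar N_i\tr p_i-v_i .
\end{equation}
Here $\Pi_\Delta$ is the projection onto the simplex, and the columns of $\bar N_i$ are an orthonormal basis of $\mathbf 1^\perp$. The signal $\phi_i$ is the output of a finite-dimensional linear system with input $\bar N_i\tr p_i-v_i$ and proper transfer matrix $K_i(s)$. The dynamics are \emph{internally stable} if the state matrix of this linear system is stable. A NE is \emph{strongly stabilizable} if it can be stabilized with all players using internally stable dynamics \eqref{eq:hogp}.

\begin{Theorem}\label{thm:strong}
Let $x^*$ be a regular NE in which each strategy is either completely mixed or pure. Then $x^*$ is strongly stabilizable if and only if a gain path exists. If none exists, $x^*$ is linearly unstable whenever each mixing player uses either internally stable dynamics \eqref{eq:hogp} or passive dynamics, whatever dynamics \eqref{eq:general} the other players use.
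\end{Theorem}

\begin{proof}
Internal stability forces $\phi_i=0$ at a rest point. For a pure player, the projection in \eqref{eq:hogp} is then locally constant. Thus $\dot x_i=x_i^*-x_i$, and this player contributes only stable eigenvalues. For a completely mixed player, we may take $N_i=\bar N_i$. The projection is locally affine, and $\Phi_i(s)=G_i(s)\M_i$ with
\[
G_i(s)=\frac Is+\frac{K_i(s)}{s+1}.
\]

If a gain path exists, take $H$ from Lemma~\ref{lem:filter} with $D=I$. Let $K_i(s)=(s+1)H_i(s)$, which is proper and has a stable realization. The closed-loop characteristic polynomial is the determinant in \eqref{eq:nozero} times a polynomial with all roots in the open left half-plane. So $x^*$ is stabilized.

Conversely, if $K_i$ is stable, then $G_i$ has no poles in $(0,\infty)$, and $sG_i(s)\to I$ as $s\to0$. For passive players, we have \eqref{eq:coercive}. Being high is a condition on each block separately, so Lemma~\ref{lem:necessary} applies to any mixture of the two kinds of player. It imposes no condition on pure players, for whom $d_i=0$.
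\end{proof}

\section{Games in Which No NE Can Be Stabilized}\label{sec:no}

\subsection{Two Coordinating Pairs and a Monitor}

Players $1,\dots,4$ have two actions each. Write $a_i=x_{i1}-x_{i2}\in[-1,1]$. Player 5, the monitor, has five actions: the idle action $(0,0)$ and the four active actions $(\pm1,\pm1)$. Let $(b_1,b_2)$ be the mean of the monitor's action, and let $\pi$ be the probability that it is active. The utilities are $u_i=a_i\ell_i$ for $i\le4$, where
\begin{align*}
\ell_1&=a_2+\tfrac14(a_3+a_4)-2b_2, & \ell_3&=a_4+\tfrac14(a_1+a_2)+2b_1,\\
\ell_2&=a_1+\tfrac14(a_3+a_4)-2b_2, & \ell_4&=a_3+\tfrac14(a_1+a_2)+2b_1,
\end{align*}
and
\[
u_5=b_1a_1+b_2a_3-\tfrac12\pi .
\]
This is a polymatrix game, which we call $\Gamma^*$. When the monitor is idle, the other four players have a coordination game with a mixed NE of index $+1$. The monitor's active actions remove all other equilibria. This device follows the principle in \cite{GLP23} that an equilibrium of index $+1$ can be made unique by adding inferior replies.

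\begin{Theorem}\label{thm:no}
There is an open neighborhood of $\Gamma^*$, among all finite games with these action sets, in which every game has a unique NE. This NE is regular, players $1,\dots,4$ mix, and no gain path exists. Hence it is linearly unstable whenever each of these four players uses passive dynamics or internally stable higher-order gradient play.
\end{Theorem}

The next two subsections give the proof.

\subsection{Uniqueness}

Consider a NE of $\Gamma^*$. If $a_1>a_2$, then $a_1>-1$ and $a_2<1$, so $\ell_1\ge0\ge\ell_2$. This contradicts $\ell_2-\ell_1=a_1-a_2$. By symmetry, $a_1=a_2=:\alpha$, and likewise $a_3=a_4=:\beta$. Then
\[
\ell_1=\alpha+\tfrac12\beta-2b_2,\qquad\ell_3=\beta+\tfrac12\alpha+2b_1 .
\]
The monitor's best response has $\pi=1$ if $|\alpha|+|\beta|>\frac12$. It also has $b_1=\pi\sgn\alpha$ if $\alpha\ne0$, and $b_2=\pi\sgn\beta$ if $\beta\ne0$.

If $|\alpha|=1$, then $b_1=\alpha$, so $\alpha\ell_3>0$ and $\beta=\alpha$. Then $b_2=\alpha$ and $\alpha\ell_1=-\frac12$, a contradiction. If $|\beta|=1$, then $b_2=\beta$, so $\beta\ell_1<0$ and $|\alpha|=1$, which was just excluded. Hence $\ell_1=\ell_3=0$, that is,
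\[
2b_2=\alpha+\tfrac12\beta,\qquad-2b_1=\beta+\tfrac12\alpha .
\]
The inequalities $b_2\beta\ge0$ and $b_1\alpha\ge0$ become $-\frac12\beta^2\le\alpha\beta\le-\frac12\alpha^2$. These imply $|\alpha|\le\frac12|\beta|$. If $\beta\ne0$, then $|b_2|=\pi\ge|b_1|$, which is equivalent to $|\alpha|\ge|\beta|$, a contradiction. So $\alpha=\beta=0$, and the monitor strictly prefers to be idle.

At this NE, with $N_i=(1,-1)\tr/\sqrt2$,
\[
\M=\frac12\Pmatrix{0&4&1&1\\4&0&1&1\\1&1&0&4\\1&1&4&0}.
\]
The eigenvalues are $3,1,-2,-2$, so the NE is regular.

In a sufficiently close game, all equilibria lie near this one, by upper semicontinuity. In each of them, the monitor is idle and the other four players are indifferent. By the implicit function theorem, there is exactly one such profile. Its matrix $\M$ is non-singular, with zero diagonal and positive off-diagonal entries.

\subsection{Absence of a Gain Path}

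The next lemma, together with Theorem~\ref{thm:strong}, completes the proof of Theorem~\ref{thm:no}.

\begin{Lemma}
Suppose that exactly four players mix, each over two actions, and that $\M$ is non-singular with non-negative entries. Then no gain path exists.
\end{Lemma}

\begin{proof}
Here $G=\diag(g_1,\dots,g_4)$. Let $r(G)$ be the spectral radius of $G\M$. If all $g_i\ge0$, then $r(G)$ is an eigenvalue, by the Perron--Frobenius theorem. So $r(G)\ne1$ at such non-critical gains. Also, $r>1$ at high gains and $r<1$ at low gains.

Follow a gain path backward from its high end. While all $g_i$ are positive, $r$ stays above one. So there is a first point at which some $g_i$ vanishes, and $r>1$ at that point. There $G\M$ has the eigenvalues $0$ and $r$. Since $\det(I-G\M)>0$ by Proposition~\ref{prop:index}, it has a second real eigenvalue $\mu>1$, counted with multiplicity. The trace is zero, so the fourth eigenvalue is $-r-\mu$. Its modulus exceeds the spectral radius, a contradiction.
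\end{proof}

\subsection{Discussion}

Reference \cite{TS23} asks for a game with a unique mixed-strategy NE and no pure equilibria in which strong stabilization is impossible. The game $\Gamma^*$ is such an example, within the polymatrix class studied there. The NE can still be stabilized by internally unstable filters, by \cite[Theorem 4.1]{TS23} applied to the four mixing players.

If \emph{every} player is required to mix completely, the answer changes. By Theorems~\ref{thm:poly} and~\ref{thm:strong}, any polymatrix examples form a set of measure zero. Section~\ref{sec:eight} gives an example outside the polymatrix class.

\section{Examples}

\subsection{Jordan's Game}

In the anti-coordination game of \cite{Jordan93,HM03}, the non-zero entries of $\M$ are $\M_{12}=\M_{23}=\M_{31}=-1$. Hence $\det(I-G\M)=1+g_1g_2g_3$, and no gain in $\G_+$ is critical. The NE is therefore stabilized by payoff-based dynamics with regret at most $\log2$.

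\subsection{Coordination Games}

Consider the $k\times k$ game $u_1=u_2=x_1\tr x_2$. At the uniform NE, $\M_{12}=\M_{21}=I$, and the index is $(-1)^{k-1}$. For $k=2$, we recover the obstruction of \cite{TS23}, now for all passive dynamics as well.

For $k=3$, the NE \emph{can} be stabilized with constant regret. The ray $tI$ is critical at $t=1$, which is the obstruction to scalar filters found in \cite{AGS26b}. However, if $U$ is the planar rotation through $45^\circ$ and $G=t\diag(U,U)$, then $\det(I-G\M)=1+t^4$. The players get around the critical set by responding at an angle to their payoff gradients.

\subsection{A Completely Mixed Example with No Gain Path}\label{sec:eight}

Take eight two-action players with $u_i=a_i\ell_i$, where
\begin{align*}
\ell_1&=a_2-2a_3a_4a_7,&\ell_2&=a_1-2a_3a_4a_7,&\ell_5&=a_6,&\ell_6&=a_1-a_5,\\
\ell_3&=a_4+2a_1a_2a_5,&\ell_4&=a_3+2a_1a_2a_5,&\ell_7&=a_8,&\ell_8&=a_3-a_7 .
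\end{align*}
At a NE, $a_5<a_1$ would force $a_6=1$ and then $a_5=1$, which is impossible. The reverse inequality fails in the same way. Arguing as in Section~\ref{sec:no}, we get $a_1=a_2=a_5=\alpha$ and $a_3=a_4=a_7=\beta$, so that $\ell_1=\alpha-2\beta^3$ and $\ell_3=\beta+2\alpha^3$.

If $|\alpha|=1$, then $\beta=\alpha$ and $\alpha\ell_1<0$, a contradiction. If $|\beta|=1$, then $|\alpha|=1$. So $\ell_1=\ell_3=0$, which gives $2\beta^4=\alpha\beta=-2\alpha^4$ and $\alpha=\beta=0$. Indifference of players 5 and 7 gives $a_6=a_8=0$. The unique NE is thus uniform.

Its matrix $\M$ is block triangular and non-singular, and $\det(I-G\M)$ has the factor $1-4g_1g_2$. This factor has opposite signs at small and large multiples of $I$. Hence no gain path exists.

\section{Concluding Remarks}

Whether passive or internally stable learners of any finite order can stabilize a regular NE reduces to a connectivity question about one matrix. With two players, the answer is the index, so the selection of index $+1$ equilibria proposed in \cite{Hof00} has a foundation in uncoupled no-regret learning. With more players, the index no longer decides, and there are open sets of games in which no equilibrium passes the test.

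The results have limits. As in \cite{TS23}, convergence is local, and the filters are chosen for a neighborhood of a game. The negative results concern rest points of smooth, time-invariant dynamics that satisfy \eqref{eq:passive} or are internally stable in the sense of Section 5. They do not cover every rule with sublinear regret.

Several questions remain. We do not know whether the exceptional set in Theorem~\ref{thm:poly} is empty, how hard it is to decide whether a gain path exists, or how many auxiliary states are needed. Another question is whether passive dynamics can attract almost all initial conditions to NE in two-player games.

\appendix

\section{Background on Positive Real Systems}\label{app:pr}

A square real rational matrix $H(s)$ is \emph{stable} if all its poles have negative real parts. It is \emph{positive real} if it has no poles in $\re s>0$ and satisfies $H(s)+H(s)^*\succeq0$ there. We use two standard facts about strictly proper $H$ \cite{AV73,Wil72}.
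\begin{itemize}
\item $H$ is positive real if and only if its response $y$ from zero initial state satisfies $\int_0^Ty\tr r\,dt\ge0$ for every continuous input $r$ and every $T\ge0$.
\item (Positive real lemma.) If $H$ is positive real and $(A,B,C)$ is a minimal realization, then \eqref{eq:kyp} holds for some $Q\succ0$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

At a completely mixed NE of a polymatrix game, $N_i\tr P_i((x^*+\N w)_{-i})=\M_iw$ holds exactly. If $\M$ were singular, there would be a segment of equilibria. So uniqueness implies regularity.

The payoff matrices determine $\M$ and the vector $e$ that stacks the $N_i\tr P_i$ at the uniform profile. This map is linear and onto, with $\M$ ranging over the matrices with zero diagonal blocks. For non-singular $\M$, the NE $x^*$ is the uniform profile minus $\N\M^{-1}e$. Hence the map from payoffs to $(x^*,\M)$ is a submersion, and it suffices to exclude a null set of pairs $(x^*,\M)$.

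\subsection{Logit Equilibria Produce Critical Gains}

For $y\in\R^d$, define the profile $x(y)$ by $x_{i\kappa}(y)\propto x^*_{i\kappa}\exp((N_iy_i)_\kappa)$. This is a diffeomorphism onto the completely mixed profiles. Let $w(y)=\N\tr(x(y)-x^*)$. Its Jacobian $\nabla w(y)=\diag(N_i\tr\Sigma(x_i(y))N_i)$ is positive definite, with norm at most one. So
\[
w(y)=W(y)y,\qquad W(y)=\int_0^1\nabla w(ty)\,dt\in\G_+ .
\]
Put $D=W(0)$ and $\varphi(G)=\det(I-G\M)=\det(I-\M G)$. For $\lambda>0$, define
\[
F_\lambda(y)=y-\lambda\M w(y)=\big(I-\lambda\M W(y)\big)y .
\]
The zeros of $F_\lambda$ are the logit equilibria \cite{MP95} with prior $x^*$, namely the profiles with $x_{i\kappa}\propto x^*_{i\kappa}\exp(\lambda P_{i\kappa}(x_{-i}))$. Let
\[
\mathcal S=\big\{(\lambda,y):\lambda>0,\ F_\lambda(y)=0,\ \varphi(\lambda W(y))=0\big\}.
\]
This set contains every zero of $F_\lambda$ with $y\ne0$.

\begin{Lemma}\label{lem:compact}
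If $x^*$ is the only NE, then $\mathcal S$ is compact.
\end{Lemma}

\begin{proof}
On $\mathcal S$, we have $\lambda\norm\M\ge1$ and $\norm y\le\lambda\norm\M\sup\norm w$. So it suffices to bound $\lambda$ from above. As $\lambda\to\infty$, every limit point of logit equilibria is a NE, because the weight of a strictly inferior action tends to zero. Along a sequence in $\mathcal S$ with $\lambda\to\infty$, we would therefore have $x(y)\to x^*$, $y\to0$, and $W(y)\to D$. Then $\lambda W(y)$ is eventually a high gain, and so is not critical.
\end{proof}

\begin{Lemma}\label{lem:generic}
For almost every $(x^*,\M)$, the differential of $\varphi$ on $\G$ is non-zero at $G=\lambda W(y)$ for all $(\lambda,y)\in\mathcal S$.
\end{Lemma}

\begin{proof}
Suppose first that $I-\M G$ has a kernel of dimension at least two. Choose a plane $V$ in the kernel that contains $y$. For each $i$, the map $v\mapsto v_{-i}$ is injective on $V$, since $v_{-i}=0$ gives $v_i=(\M Gv)_i=0$.

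The tuples $(x^*,\lambda,V,y)$ with $y\in V$ and with this injectivity property form a manifold of dimension $d+1+2(d-2)+2=3d-1$. For each tuple, the condition $\M Gv=v$ on $V$ imposes $2d$ affine equations on the $m$ free entries of $\M$. These are independent, because $v\mapsto(Gv)_{-i}$ is injective on $V$ for each $i$. The solutions therefore form a manifold of dimension $d+m-1$. Its projection to the $(d+m)$-dimensional space of pairs $(x^*,\M)$ is null.

Suppose next that the kernel has dimension one. The adjugate of $I-\M G$ is $vu\tr$, where $v$ and $u$ are non-zero right and left null vectors. The derivative of $\varphi$ in the direction $E\in\G$ is
\[
-u\tr\M Ev=-u\tr G^{-1}Ev .
\]
If this vanishes for all $E$, then for each $i$, either $u_i=0$ or $v_i=0$. Let $J=\{i:v_i\ne0\}$, which is a non-empty proper subset of the players. The null vector equations give
\[
\M_{J^cJ}(Gv)_J=0,\qquad u_{J^c}\tr\M_{J^cJ}=0 .
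\]
So the submatrix $\M_{J^cJ}$ has neither full column rank nor full row rank. All its entries are free, so this happens only on a null set.
\end{proof}

\subsection{The Degree Argument}

Assume the conclusions of both lemmas. The counting below is adapted from the proof of Rabinowitz's global bifurcation theorem \cite{Rab71}.

Let $\Omega$ be the component of $\{G\in\G_+:\varphi(G)\ne0\}$ that contains the low gains. It is open and path connected, and $\varphi>0$ on it. We must show that $\lambda D\in\Omega$ for large $\lambda$. Define
\[
\mathcal S_0=\{(\lambda,y)\in\mathcal S:\lambda W(y)\in\partial\Omega\}.
\]
For $(\lambda,y)\in\mathcal S_0$, Lemma~\ref{lem:generic} shows that $\varphi$ can be used as a local coordinate near $\lambda W(y)$. In a small coordinate ball, therefore,
\begin{equation}\label{eq:side}
\Omega=\{\varphi>0\},\qquad\partial\Omega=\{\varphi=0\}.
\end{equation}
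Hence $\mathcal S_0$ is both open and closed in the compact set $\mathcal S$. Choose an open set $\mathcal U$, with compact closure in $(0,\infty)\times\R^d$, such that $\mathcal U\cap\mathcal S=\overline{\mathcal U}\cap\mathcal S=\mathcal S_0$.

The polynomial $\varphi(\lambda D)$ has a finite set $\Lambda$ of positive roots. For $\lambda\notin\Lambda$, the zero $y=0$ of $F_\lambda$ is non-degenerate, with local degree $\sgn\varphi(\lambda D)$. For such $\lambda$, let $\nu(\lambda)$ be the Brouwer degree of $F_\lambda$ on the slice $\{y:(\lambda,y)\in\mathcal U\}$ with a sufficiently small closed ball around $0$ removed. Let $\iota(\lambda)=1$ if $\lambda D\in\Omega$, and $\iota(\lambda)=0$ otherwise. We claim that $\nu+2\iota$ is constant on a punctured neighborhood of every $\lambda_0>0$.

If $(\lambda_0,0)\notin\mathcal S_0$, then for $\lambda$ near $\lambda_0$ the set $\mathcal S_0$ stays away from $y=0$. So $\nu$ is constant there, by homotopy invariance. Also $\lambda_0D\notin\partial\Omega$, so $\iota$ is constant there.

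If $(\lambda_0,0)\in\mathcal S_0$, then for $\lambda$ near $\lambda_0$ the slice contains $0$, and $F_\lambda$ has no zeros on $\partial\mathcal U$. The degree on the whole slice, $\nu(\lambda)+\sgn\varphi(\lambda D)$, is therefore constant. By \eqref{eq:side}, $\sgn\varphi(\lambda D)=2\iota(\lambda)-1$. This proves the claim.

So $\nu+2\iota$ is constant on $(0,\infty)\setminus\Lambda$. For small $\lambda$, we have $\nu=0$ and $\iota=1$. For large $\lambda$, we have $\nu=0$, because the slice is empty. Hence $\iota=1$ for large $\lambda$, and a positive gain path exists. \qed

\end{document}
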